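# Peak sets and Guibert's conjecture on doubly alternating permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A permutation is doubly alternating (DA) when it and its inverse both alternate. Ouchterlony proved that the 1234-avoiding DA permutations of size $2n$ are equinumerous with the 1234-avoiding permutations of size $n$. He also recorded Guibert's conjecture that the same numbers arise for fifteen choices of a pattern of length four and a size. We prove this conjecture in full. All but one step follows from equivalences valid for patterns of any length, among them the DA analogue of the theorem of Backelin, West and Xin. We also prove Ouchterlony's two conjectures on pairs of patterns.

## 1. Introduction

A permutation *avoids* a pattern if none of its subsequences has the same relative order as the pattern. Write $\mathcal S_n(\tau_1,\dots,\tau_t)$ for the permutations of size $n$ that avoid every $\tau_i$. A word $w$ is *up-down* if $w_1<w_2>w_3<\cdots$ and *down-up* if $w_1>w_2<w_3>\cdots$. A permutation $\sigma$ is *doubly alternating* if $\sigma$ and $\sigma^{-1}$ are both up-down, and $\mathrm{DA}_n(\tau_1,\dots,\tau_t)$ is the set of such $\sigma$ in $\mathcal S_n(\tau_1,\dots,\tau_t)$. Let $I_k=12\cdots k$ and $J_k=k\cdots21$. The pattern $p\oplus\tau$ (respectively $p\ominus\tau$) is $p$ followed by $\tau$, with all values of $\tau$ placed above (respectively below) those of $p$.

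Put $u_n=|\mathcal S_n(1234)|$. In the first paper of his thesis, Ouchterlony [10, Theorems 5.5 and 6.6] proved that

$$|\mathrm{DA}_{2n}(1234)|=u_n \tag{1.1}$$

and that $|\mathrm{DA}_n(12\oplus\tau)|=|\mathrm{DA}_n(21\oplus\tau)|$ for nonempty $\tau$. A computer search by Guibert had produced fifteen cases that appeared to be counted by $u_n$. Ouchterlony settled six and reduced the other nine to the following five equalities [10, Conjecture 7.1]:

$$u_n=|\mathrm{DA}_{2n+1}(1243)|=|\mathrm{DA}_{2n}(1432)|=|\mathrm{DA}_{2n+1}(1432)|=|\mathrm{DA}_{2n}(2341)|=|\mathrm{DA}_{2n}(3421)|. \tag{1.2}$$

Lewis [9] extended (1.1) to permutations with longer rising runs. For permutations that are only required to alternate, the equivalence of $I_k\oplus\tau$ and $J_k\oplus\tau$, due to Backelin, West and Xin [2], was carried over in special cases by Bóna [4] and by Gowravaram and Jagadeesan [7], and in general by Yan [12]. A related descent-preserving bijection is given in [6]. For alternating involutions, analogues of (1.2) were conjectured by Barnabei, Bonetti, Castronuovo and Silimbani [3] and studied by Yan, Wang and Zhou [13]. The closest work to ours is by Zhou and Yan [14], who showed that the equivalence of [2] preserves the distribution of the peak set, also for involutions. These results concern either $\sigma$ alone or the case $\sigma=\sigma^{-1}$. To our knowledge, all of (1.2) has remained open.

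We prove (1.2) in Theorem 6.2, and we extend most of it to patterns of arbitrary length in Theorem 6.1. Section 2 collects the tools. In Section 3 we apply the method of [14] to $\sigma$ and $\sigma^{-1}$ at once and obtain

$$|\mathrm{DA}_n(J_k\oplus\tau)|=|\mathrm{DA}_n(I_k\oplus\tau)|\qquad\text{for all }k\text{ and all nonempty }\tau.$$

This gives only one of the five equalities. Section 4 contains the main new step, a version that also controls the first rise or descent of $\sigma$ and of $\sigma^{-1}$. Section 5 links even and odd sizes through an operator identity, and Section 6 combines these results. In Section 7 we prove Conjectures 8.2 and 8.3 of [10].

## 2. Notation and basic tools

We draw $\sigma$ with dots at the Cartesian positions $(i,\sigma(i))$. Its reverse, its complement and its rotation by a half turn are $\sigma^r$, $\sigma^c$ and $\sigma^\#$. We write $\mathrm{RDA}_n$ for the permutations such that $\sigma$ and $\sigma^{-1}$ are both down-up. The bracket $[\![S]\!]$ is 1 if $S$ holds and 0 otherwise.

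### 2.1. Peak sets

For a word $w=w_1\cdots w_m$ with distinct letters, let

$$\mathrm{Pk}(w)=\{i:1<i<m,\ w_{i-1}<w_i>w_{i+1}\}.$$

The set $\mathrm{Lpk}(w)$ of *left peaks* is $\mathrm{Pk}(w)$ together with 1 if $w$ begins with a descent. The set $\mathrm{Rpk}(w)$ is $\mathrm{Pk}(w)$ together with $m$ if $w$ ends with a rise. Put $\mathrm{Epk}=\mathrm{Lpk}\cup\mathrm{Rpk}$.

For any of these statistics $\mathrm{st}$, write $p\sim_{\mathrm{st}}q$ if, for every $n$, the pair $(\mathrm{st}(\sigma),\mathrm{st}(\sigma^{-1}))$ has the same distribution on $\mathcal S_n(p)$ and $\mathcal S_n(q)$. The following facts are immediate from the definitions.

**Lemma 2.1.**

(a) *Whether $w$ is up-down is determined by $\mathrm{Rpk}(w)$, and for odd length by $\mathrm{Pk}(w)$. Whether $w$ is down-up is determined by $\mathrm{Epk}(w)$, and for even length by $\mathrm{Lpk}(w)$.*

(b) *The operations $r$, $c$ and $\#$ permute the four sets obtained by prescribing each of $\sigma$ and $\sigma^{-1}$ to be up-down or down-up. For even $n$, the rotation preserves $\mathrm{DA}_n$, while $r$ and $c$ exchange $\mathrm{DA}_n$ and $\mathrm{RDA}_n$. For odd $n$, the rotation exchanges $\mathrm{DA}_n$ and $\mathrm{RDA}_n$.*

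### 2.2. Rook placements

A *board* is a Young diagram justified to the SW corner of an $N\times N$ square. Its *boundary*, read from the top left to the bottom right corner of the square, is a word in horizontal steps $H$ and vertical steps $V$. A *placement* has one dot in each of the $N$ rows and $N$ columns, with all dots in the board. An occurrence of a pattern counts only if the smallest rectangle containing it lies in the board.

A *block division* splits the columns into intervals of columns of equal height, and the rows into intervals of rows of equal length. The *word* of a column block lists the heights of its dots from left to right. The word of a row block lists the horizontal positions of its dots from bottom to top. For a square board with one block of each kind, the two words are $\sigma$ and $\sigma^{-1}$.

We use Fomin's growth diagrams [5] in the following form; see [8, Section 2].

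**Theorem 2.2.** *Given a placement, label each lattice point of the boundary by the Robinson–Schensted shape of the dots SW of it. This is a bijection from the placements on the board to the sequences of partitions that begin and end with $\emptyset$, gain a box at each $H$ and lose a box at each $V$.*

In a standard skew tableau, $i$ is a *descent* if $i+1$ lies in a later row than $i$, and a *rise* otherwise. A *peak* is a descent preceded by a rise. Standard properties of the Robinson–Schensted correspondence [11, Chapter 7] give two consequences of Theorem 2.2.

- A placement avoids $J_k$ (respectively $I_k$) iff all labels have fewer than $k$ rows (respectively columns).
- The labels along a block, read in increasing order, form a standard skew tableau with the same descent set as the word of the block. Indeed, this tableau is the final part of the recording or insertion tableau of a rectangle in the board.

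The next lemma is due to Zhou and Yan [14]. We include a short proof.

**Lemma 2.3.** *A skew shape and its conjugate have equally many standard tableaux with any given peak set.*

*Proof.* Let the shape $\theta$ have $m$ boxes. Transposition turns peaks into valleys. By inclusion–exclusion, it suffices to show that as many tableaux of shape $\theta$ have a peak at every element of a set $P$ as have a valley at every element of $P$. We may assume that $P\subseteq[2,m-1]$ has no two consecutive elements.

A maximal progression $p,p+2,\dots,q$ in $P$ constrains only the entries $p-1,\dots,q+1$, and these intervals are disjoint. Fix the shapes that they occupy and the positions of all other entries. This reduces the claim to the case where $m$ is odd and $P=\{2,4,\dots,m-1\}$.

The two conditions now prescribe the descent sets $P$ and $\{m-i:i\in P\}$. The Schur function $s_\theta$ is the sum of the fundamental quasisymmetric functions indexed by the descent sets of the tableaux [11, Theorem 7.19.7]. It is unchanged when the variables are reversed, so the two sets occur equally often. $\square$

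### 2.3. Active dots

The following decomposition goes back to Babson and West [1]; see also [2, 7, 10]. Fix a nonempty pattern $\tau$ and a placement on a board $Y$. Let $R$ be the Young diagram of cells that have an occurrence of $\tau$ strictly to their NE. The dots in $R$ are *active*, as are their rows and columns. Deleting the inactive rows and columns from $R$ leaves a board $Y'$ with a placement on it. A *class* is the set of all placements on $Y$ with a given set of inactive dots.

**Lemma 2.4.**

(a) *The diagrams $R$ and $Y'$ are constant on a class, and restriction is a bijection from the class to the set of all placements on $Y'$. A placement avoids $p\oplus\tau$ iff its restriction avoids $p$.*

(b) *If exactly one of two adjacent columns is active, it contains the lower dot. If both are active, they have the same height in $R$. The corresponding statements hold for rows.*

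*Proof.* Every cell of $R$ has an occurrence of $\tau$ to its NE that consists of inactive dots: take one whose first column is as far right as possible. Hence $R$ depends only on the class.

Now rearrange the active dots within $R$. No cell leaves $R$, by the previous remark. No cell enters $R$, since a new occurrence of $\tau$ contains a dot in $R$, and any cell SW of that dot is already in $R$. Finally, an occurrence of $p$ extends to one of $p\oplus\tau$ iff the NE cell of its rectangle lies in $R$. This proves (a).

Let $d$ be active and let $d'$ be a lower dot in an adjacent column. An occurrence of $\tau$ to the NE of $d$ uses neither of the two columns, so it is NE of $d'$ and $d'$ is active. If both columns are active, no occurrence consisting of inactive dots uses either of them, so they have the same height in $R$. $\square$

Suppose that $Y$ has a block division. By (b), the maximal runs of active columns or rows inside its blocks form a block division of $Y'$, which we call *induced*. The comparison of two neighbouring letters in a block word of $Y$ is constant on a class unless both letters are active. Moreover, an active letter at the end of its run is never a peak. Therefore:

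$(\ast)$ *Within a class, the peak set of a block of $Y$ is determined by the peak sets of the induced blocks that it contains.*

## 3. $k\cdots21\tau$-avoiding doubly alternating permutations

**Lemma 3.1.** *Take a board with a block division. Select some of the blocks, possibly none, and prescribe the peak sets of the others. Among the placements with these peak sets, the following are equinumerous:*

- *those that avoid $J_k$ and have increasing words in the selected blocks;*
- *those that avoid $I_k$ and have decreasing words in the selected blocks.*

*Proof.* Fix the labels at the ends of all blocks in Theorem 2.2. These labels decide whether a placement avoids $J_k$, and the number of placements becomes a product over the blocks of numbers of standard skew tableaux. Conjugate the fixed labels. This exchanges avoidance of $J_k$ and of $I_k$. In a selected block, transposition matches the tableaux without descents with those without rises. In every other block the factor is unchanged, by Lemma 2.3. $\square$

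**Theorem 3.2.** *For all $k\geqslant1$ we have $I_k\sim_{\mathrm{Pk}}J_k$, and $I_k\oplus\tau\sim_{\mathrm{Rpk}}J_k\oplus\tau$ for every nonempty $\tau$.*

*Proof.* Take a square board with one block of each kind. The first statement is Lemma 3.1. For the second, apply Lemma 3.1 to $Y'$ in each class, and use Lemma 2.4(a) and $(\ast)$. The last column and the top row are inactive, so whether $\sigma$ and $\sigma^{-1}$ end with a rise is constant on each class. $\square$

Lemma 2.1(a) now gives the following result. Its case $k=2$, with $\tau$ nonempty, is Theorem 6.6 of [10].

**Corollary 3.3.** *If $\tau$ is nonempty or $n$ is odd, then $|\mathrm{DA}_n(J_k\oplus\tau)|=|\mathrm{DA}_n(I_k\oplus\tau)|$.*

The hypothesis is needed, since $|\mathrm{DA}_4(123)|=1$ and $|\mathrm{DA}_4(321)|=2$.

## 4. Left peaks and the pattern $(k-1)\cdots21k$

Theorem 3.2 does not extend to left peaks: both elements of $\mathrm{RDA}_4=\{2143,4231\}$ avoid 123, but only one avoids 213. In this section we show that left peaks are nevertheless preserved when $J_k$ is replaced by $J_{k-1}\oplus1$, provided that $k\geqslant3$.

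In a block division, call the leftmost column block and the lowest row block the *heads*.

**Lemma 4.1.** *Let $k\geqslant3$, and prescribe the peak sets of all blocks other than the heads. Among the placements with these peak sets and with both heads increasing, equally many avoid $J_k$ and $J_{k-1}\oplus1$.*

*Proof.* Let the column head and the row head have sizes $j$ and $l$. If $j=N$ or $l=N$, the only candidate is the identity on a square board, and it avoids both patterns. So assume $j,l<N$. All placements below have the prescribed peak sets.

The *top dot* is the dot in the top row, and the *last dot* is the dot in the last column. Call the column head *almost decreasing* if one of the following holds:

- it does not contain the top dot, and its word is decreasing;
- the top dot is in column $j$, and the first $j-1$ dots are decreasing.

Define the same notion for the row head, using the last dot.

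*Step 1. The $(J_{k-1}\oplus1)$-avoiding placements with increasing heads are equinumerous with the $I_k$-avoiding placements with almost decreasing heads.*

Use Lemma 2.4 with $\tau=1$ and fix a class. The top dot is inactive, and all dots to its left are active. If it lies left of column $j$, the column head is neither increasing nor almost decreasing. Otherwise the active columns of the head are its first $j$ or $j-1$ columns, and they form an induced block (or the empty set). The head is increasing iff this block is increasing, and almost decreasing iff this block is decreasing. The same holds for the row head.

Apply Lemma 3.1 to $Y'$, with $k-1$ in place of $k$ and with these induced blocks selected. The claim follows from $(\ast)$ and $I_{k-1}\oplus1=I_k$.

*Step 2. The $I_k$-avoiding placements with almost decreasing heads are equinumerous with those with decreasing heads.*

If the column head contains the top dot, move column $j$ in front of the first $j-1$ columns. Otherwise do nothing. The column head becomes decreasing. The operation is invertible, since a decreasing head can contain the top dot only in its first column.

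Both before and after a move, an increasing sequence that contains the top dot has length at most two. The other dots keep their relative order. As $k\geqslant3$, avoidance of $I_k$ is preserved in both directions.

The words of the other column blocks do not change. In the row blocks, the only comparison of neighbouring letters that can change is between the top dot and the dot $d$ in the next row. It changes only if $d$ lies in the column head. In that case $d$ is leftmost among the dots other than the top dot, so it is not a peak either before or after the move. Thus the prescribed peak sets are preserved.

Since $l<N$, the row head does not contain the top dot, and since $j<N$, the last dot does not move. So the condition on the row head is unaffected. Now perform the symmetric operation on the row head. By the same argument it keeps the column head decreasing.

*Step 3.* By Lemma 3.1, the $I_k$-avoiding placements with decreasing heads are equinumerous with the $J_k$-avoiding placements with increasing heads. $\square$

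**Lemma 4.2.** *Let $k\geqslant3$. Prescribe the left peak sets of the heads and the peak sets of all other blocks. Among the placements with these data, equally many avoid $J_k$ and $J_{k-1}\oplus1$.*

*Proof.* Let $w=w_1\cdots w_m$ be the word of a head. For $1\leqslant j\leqslant m$ and $P\subseteq[j+2,m-1]$, consider the condition

$$E_{j,P}:\qquad w_1<\dots<w_j\quad\text{and}\quad\mathrm{Pk}(w)\cap[j+2,m]=P.$$

If we split the head after its $j$th letter, this becomes a condition of the kind in Lemma 4.1. The first descent of a word is a left peak, and left peaks are never adjacent. Hence

$$[\![E_{j,P}]\!]=[\![\mathrm{Lpk}(w)=P\cup\{j\}]\!]+[\![\mathrm{Lpk}(w)=P\cup\{j+1\}]\!]+[\![\mathrm{Lpk}(w)=P]\!].$$

Also $[\![\mathrm{Lpk}(w)=\emptyset]\!]=[\![E_{m,\emptyset}]\!]$. By downward induction on $\min L$, every $[\![\mathrm{Lpk}(w)=L]\!]$ is a linear combination of the $[\![E_{j,P}]\!]$. Expand both heads in this way and apply Lemma 4.1 to each term of the product. $\square$

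**Theorem 4.3.** *For all $k\geqslant3$ we have $J_k\sim_{\mathrm{Lpk}}J_{k-1}\oplus1$, and $J_k\oplus\tau\sim_{\mathrm{Epk}}J_{k-1}\oplus1\oplus\tau$ for every nonempty $\tau$.*

*Proof.* The first statement is Lemma 4.2 for a square board. For the second, fix a class of permutations. As in Theorem 3.2, the last step of $\sigma$ is constant on the class. If the first column is inactive, so is the first step. If the first column is active, then by Lemma 2.4(b), $\sigma$ begins with a descent iff 1 is a left peak of the column head of $Y'$. The same applies to $\sigma^{-1}$.

Together with $(\ast)$, this shows that $\mathrm{Epk}(\sigma)$ and $\mathrm{Epk}(\sigma^{-1})$ are determined by the class and by the data of Lemma 4.2 on $Y'$. That lemma and Lemma 2.4(a) finish the proof. $\square$

**Corollary 4.4.** *Let $k\geqslant2$.*

(a) *If $\tau$ is nonempty, then $|\mathrm{DA}_n(\tau\oplus J_k)|=|\mathrm{DA}_n(\tau\oplus I_{k-2}\oplus21)|$.*

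(b) *If $\tau$ is nonempty or $n$ is even, then $|\mathrm{DA}_n(I_k\ominus\tau)|=|\mathrm{DA}_n(12\ominus J_{k-2}\ominus\tau)|$.*

*Proof.* Iterating Theorem 4.3 gives $J_k\oplus\tau\sim_{\mathrm{Epk}}21\oplus I_{k-2}\oplus\tau$ for nonempty $\tau$. So these two patterns have equally many avoiders in each of the four sets of Lemma 2.1(b). Rotation gives (a), and complementation gives (b) for nonempty $\tau$.

For empty $\tau$, the iteration gives $J_k\sim_{\mathrm{Lpk}}21\oplus I_{k-2}$. If $n$ is even, these patterns therefore have equally many avoiders in $\mathrm{RDA}_n$, and we take complements. $\square$

## 5. 3214-avoiding doubly alternating permutations

Apply Lemma 2.4 to a permutation $\sigma$ with $\tau=1$. The inactive dots are the right-to-left maxima $d_1,\dots,d_r$, listed from the left. Let $a_i$ be the number of columns strictly between $d_{i-1}$ and $d_i$, where $a_1$ counts the columns left of $d_1$. Let $b_i$ be the number of rows strictly between $d_i$ and $d_{i+1}$, where $b_r$ counts the rows below $d_r$. Then $Y'$ has the boundary

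$$H^{a_1}V^{b_1}\cdots H^{a_r}V^{b_r},$$

and its blocks are the nonempty ones among these $2r$ runs. Conversely, any numbers $a_i,b_i\geqslant0$ with equal sums, together with a placement on this board, arise from exactly one permutation.

**Lemma 5.1.** *Call a run* regular *if it has odd size and an up-down word.*

(a) *$\sigma$ is DA of even size iff all runs are regular.*

(b) *$\sigma$ is RDA of odd size iff the runs $H^{a_1}$ and $V^{b_r}$ have even size and down-up words, and all other runs are regular.*

(c) *$\sigma$ is DA of odd size greater than one iff $r\geqslant2$, $a_r=b_1=0$ and all other runs are regular.*

*Proof.* Each $d_i$ with $i<r$ is followed by a descent, and $d_i$ is preceded by a rise when $a_i>0$. The dot $d_r$ is in the last column, and $\sigma$ ends with a descent iff $r\geqslant2$ and $a_r=0$. Hence all $d_i$ lie in even positions in (a), all lie in odd positions in (b), and all but $d_r$ lie in even positions in (c). This gives the conditions on the columns, which are plainly also sufficient. The conditions on the rows follow by considering $\sigma^{-1}$. $\square$

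The permutation $\sigma$ avoids 3214 iff the placement on $Y'$ avoids 321, that is, iff all labels have at most two rows. Consider the vector space whose basis consists of the partitions $(\lambda_1,\lambda_2)$ with at most two rows. Let $U$ add one box in all possible ways, and let $S(\lambda_1,\lambda_2)=(\lambda_1+1,\lambda_2+1)$. Then $US=SU$. We write $X^*$ for the transpose of $X$, and $\langle X\rangle$ for its entry at $(\emptyset,\emptyset)$.

**Lemma 5.2.** $S^*S-U^*U=SS^*-UU^*$.

*Proof.* Each of $U^*U$ and $UU^*$ has the off-diagonal terms $(\lambda_1+1,\lambda_2-1)$ and $(\lambda_1-1,\lambda_2+1)$, exactly when these are partitions. Their diagonal entries are $1+[\![\lambda_1>\lambda_2]\!]$ and $[\![\lambda_1>\lambda_2]\!]+[\![\lambda_2>0]\!]$, respectively. So $U^*U-UU^*$ is the projection onto the partitions with $\lambda_2=0$, and so is $S^*S-SS^*$. $\square$

In a tableau with two rows, $i$ is a descent iff $i$ is in the first row and $i+1$ is in the second. A down-up column block of size $2j$ therefore acts on the labels as $S^j$, and a regular one of size $2j+1$ acts as $S^jU$. Row blocks act by the transposes.

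Give a run of size $a$ the weight $z^{\lceil a/2\rceil}$, and define the formal power series

$$B=(1-zS)^{-1},\qquad A=zUB=zBU.$$

In each case of Lemma 5.1, a permutation of size $2n$ or $2n+1$ receives $z^n$ from its columns and $z^n$ from its rows. Summing over $r$ and using Theorem 2.2, we obtain

$$\sum_{n\geqslant0}|\mathrm{DA}_{2n}(3214)|z^{2n}=\langle(1-A^*A)^{-1}\rangle, \tag{5.1}$$

$$\sum_{n\geqslant0}|\mathrm{RDA}_{2n+1}(3214)|z^{2n}=\langle B^*(1-AA^*)^{-1}B\rangle, \tag{5.2}$$

$$\sum_{n\geqslant1}|\mathrm{DA}_{2n+1}(3214)|z^{2n}=\langle A^*(1-A^*A)^{-1}A\rangle. \tag{5.3}$$

**Theorem 5.3.** $|\mathrm{DA}_{2n+1}(1432)|=|\mathrm{DA}_{2n}(3214)|$.

*Proof.* By rotation, $|\mathrm{DA}_{2n+1}(1432)|=|\mathrm{RDA}_{2n+1}(3214)|$, so we must compare (5.1) and (5.2). From $A^*A=z^2B^*U^*UB$ and $AA^*=z^2BUU^*B^*$ we get

$$B(1-A^*A)^{-1}B^*=\big((1-zS^*)(1-zS)-z^2U^*U\big)^{-1},$$

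$$B^*(1-AA^*)^{-1}B=\big((1-zS)(1-zS^*)-z^2UU^*\big)^{-1}.$$

The right-hand sides are equal by Lemma 5.2. Since $B^*\emptyset=\emptyset$, we have $\langle BXB^*\rangle=\langle X\rangle$ for every $X$. Hence (5.1) and (5.2) agree. $\square$

## 6. Patterns counted by $|\mathcal S_n(1234)|$ and their longer analogues

**Theorem 6.1.** *Consider patterns of a fixed length $m\geqslant3$, and let $n\geqslant1$.*

(a) *We have $|\mathrm{DA}_{2n}(p)|=|\mathrm{DA}_{2n}(I_m)|$ whenever $p$ is one of*

$$J_a\oplus I_b\oplus J_c\quad(a,c\geqslant1,\ b\geqslant0),\qquad I_a\ominus J_b\ \text{ or }\ J_b\ominus I_a\quad(a\geqslant2,\ b\geqslant0).$$

(b) *The number $|\mathrm{DA}_{2n+1}(p)|$ is constant on each of the following families:*

- (i) *$J_a\oplus I_b$, with $a\geqslant1$ and $b\geqslant0$;*
- (ii) *$J_a\oplus I_b\oplus J_c$, with $a\geqslant1$, $b\geqslant0$ and $c\geqslant2$;*
- (iii) *$I_a\ominus J_b$ and $J_b\ominus I_a$, with $a\geqslant2$ and $b\geqslant1$.*

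*Proof.* (a) Corollary 3.3 replaces $J_a\oplus I_b\oplus J_c$ by $I_{a+b}\oplus J_c$. Rotation replaces this by $J_c\oplus I_{a+b}$, and Corollary 3.3 then gives $I_m$. Corollary 4.4(b) replaces every $I_a\ominus J_b$, including $I_m$ itself, by $12\ominus J_{m-2}$. Finally, $J_b\ominus I_a$ is the inverse of $I_a\ominus J_b$.

(b) Corollary 3.3 reduces family (i) to $I_m$. Corollaries 3.3 and 4.4(a) reduce family (ii) to $I_{m-2}\oplus21$. Inversion and Corollary 4.4(b) reduce family (iii) to $12\ominus J_{m-2}$. $\square$

**Theorem 6.2** (Guibert's conjecture)**.** *For $n\geqslant1$, each of the following fifteen sets has $u_n=|\mathcal S_n(1234)|$ elements.*

| Set | Patterns $p$ |
|---|---|
| $\mathrm{DA}_{2n}(p)$ | 1234, 2134, 1243, 2143, 3214, 1432, 2341, 4123, 3421, 4312 |
| $\mathrm{DA}_{2n+1}(p)$ | 1243, 2143, 1432, 3412 |
| $\mathrm{DA}_{2n+2}(p)$ | 3412 |

*In particular, all the equalities in (1.2) hold.*

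*Proof.* The first row is Theorem 6.1(a) with $m=4$, combined with (1.1). The patterns 1243, 2143 and 1432 form family (ii) for $m=4$, and $|\mathrm{DA}_{2n+1}(1432)|=u_n$ by Theorem 5.3 and the first row. The last two cases were known: [10, Proposition 7.2] states that $|\mathrm{DA}_{2n+1}(3412)|=|\mathrm{DA}_{2n+2}(3412)|=|\mathrm{DA}_{2n}(2143)|$. $\square$

Already for $m=4$, families (i) and (iii) give equivalences outside Guibert's list. At odd sizes, the patterns 1234, 2134, 3214 and 4321 are equivalent, and so are 2341, 3421, 4123 and 4312. We do not claim that the families of Theorem 6.1 are entire equivalence classes. Also, the proofs above are not all bijective: Lemmas 2.3 and 4.2 and Theorem 5.3 use algebraic identities.

## 7. Two pairs of patterns of length four

The first result of this section is Conjecture 8.2 of [10]. We use the Fibonacci numbers with $F_1=F_2=1$, and put $F_i=0$ for $i\leqslant0$.

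**Theorem 7.1.** *For $n\geqslant1$,*

$$|\mathrm{DA}_{2n}(1234,3214)|=F_{2n-1},\qquad|\mathrm{DA}_{2n+1}(1234,3214)|=F_{2n}-F_{2n-6}.$$

*Proof.* The placement on $Y'$ must now avoid both 123 and 321, so all labels fit in a $2\times2$ square. We may therefore use (5.1) and (5.3) after discarding all other partitions. The operator $A$ then acts by

$$\emptyset\mapsto z(1)+z^2(2,1),\qquad(1)\mapsto z(2)+z(1,1)+z^2(2,2),$$

$$(2)\mapsto z(2,1),\qquad(1,1)\mapsto z(2,1),\qquad(2,1)\mapsto z(2,2),\qquad(2,2)\mapsto0.$$

On the invariant subspaces with bases $\{\emptyset,\ (2)+(1,1)\}$ and $\{(1),\ (2,1)\}$, the operator $A^*A$ has the matrices

$$\begin{pmatrix}z^2+z^4&2z^3\\z^3&2z^2\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}2z^2+z^4&z^3\\z^3&z^2\end{pmatrix}.$$

In both cases $\det(1-A^*A)=1-3z^2+z^4$. With $t=z^2$, the expressions (5.1) and (5.3) become

$$\frac{1-2t}{1-3t+t^2}\qquad\text{and}\qquad\frac{t-t^4}{1-3t+t^2}.$$

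The theorem follows from $t/(1-3t+t^2)=\sum_nF_{2n}t^n$. $\square$

The second result is Conjecture 8.3 of [10]. Let $C(t)=\sum_nC_nt^n$ be the generating function of the Catalan numbers.

**Theorem 7.2.** *We have $|\mathrm{DA}_{2n}(1234,2134)|=C_n$ and, for $n\geqslant2$,*

$$|\mathrm{DA}_{2n+1}(1234,2134)|=C_{n+2}-4C_{n+1}+6C_n-4C_{n-1}+C_{n-2}.$$

*Proof.* Let the size be $2n+\varepsilon$ with $\varepsilon\in\{0,1\}$, and use Lemma 5.1(a) or (c). The board $Y'$ has equally many column blocks and row blocks, all of them regular. Number the columns and their blocks from the left, and the rows and their blocks from the top. A cell in column block $\alpha$ and row block $\beta$ lies in $Y'$ iff $\alpha\leqslant\beta+\varepsilon$.

The placement must avoid 123 and 213, which means that no dot has two dots to its SW. Let $w_i$ be the column of the dot in row $i$, for $1\leqslant i\leqslant N$. The condition says that each $w_i$ is the smallest or second smallest of $w_i,\dots,w_N$. Equivalently, $w$ is a concatenation of *pieces*

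$$m+1,\ m+2,\ \dots,\ m+s,\ m\qquad(s\geqslant0),$$

each occupying the rows $m,\dots,m+s$.

*Mark* the columns and rows that lie in even positions of their blocks. The marks determine the blocks, since a block ends exactly between two unmarked neighbours. The block words are up-down iff the dot of each marked column is above both its neighbours and the dot of each marked row is right of both its neighbours. The available marks are therefore column $m+1$ and row $m+s-1$ in each piece with $s\geqslant1$, except that column $N$ and row 1 may not be marked. For a given piece, let $f,g\in\{0,1\}$ record whether this column and this row are marked, with $f=g=0$ when $s=0$.

Let $h$ be the number of marked columns minus the number of marked rows in the preceding pieces. It starts at 0 and changes by $f-g$ at each piece. It also ends at 0, because there are equally many blocks of each kind. Column $i$ lies in block number

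$$i-2\,|\{\text{marked columns before }i\}|-[\![i\text{ is marked}]\!],$$

and the same formula holds for rows. So a piece with $s=0$ lies in the board iff $-2h\leqslant\varepsilon$. A piece with $s\geqslant1$ lies in the board iff

$$1-2h-f\min(j,2)+g[\![j=s]\!]\leqslant\varepsilon\qquad\text{for }1\leqslant j\leqslant s.$$

These inequalities concern the dots in columns $m+j$; the dot in column $m$ is SW of them and imposes nothing further.

Let $\pi_0$ be the piece with $s=f=g=1$. If $h\geqslant1$, all pieces are allowed. If $h=0$ and $\varepsilon=1$, the allowed pieces are those with $g\leqslant f$. If $h=0$ and $\varepsilon=0$, they are the piece with $s=0$ and the pieces other than $\pi_0$ with $f=1$. Hence $h$ traces a Motzkin path. The restrictions on row 1 and column $N$ say precisely that $\pi_0$ is neither the first nor the last piece, which is automatic for $\varepsilon=0$.

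The number $n$ equals the number of unmarked columns, so we give a piece the weight $t^{s+1-f}$. Put $x=t/(1-t)$. An up step has total weight $x$, a down step has weight $tx$, and a level step has weight $t+tx+x=2x$. The only exception is a level step at height 0 when $\varepsilon=0$, which has weight $t+(x-t)=x$.

Let $M$ be the generating function of the paths without this exception. Then $y=tx^2M$ is the unique series without constant term that satisfies

$$y(1-2x-y)=tx^2.$$

Using $tC(1-tC)=t$, we check that $y=tC-x$. For $\varepsilon=0$, the generating function is therefore

$$\frac1{1-x-y}=\frac1{1-tC}=C.$$

For $\varepsilon=1$, let $W$ count the nonempty paths that neither begin nor end with $\pi_0$. As $\pi_0$ has weight $t$, we have $M=1/(1-t)+W/(1-t)^2$. Substituting $M=(tC-x)/(tx^2)$ gives

$$W=t^{-2}(1-t)^4C-t^{-2}(1-t)^3-(1-t).$$

For $n\geqslant2$, only the first term contributes to the coefficient of $t^n$, and this gives the stated formula. $\square$
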